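\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vgw}{\operatorname{2Vec}_G^{\omega}}
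\newcommand{\zv}{\mathcal{Z}(\operatorname{2Vec}_G^{\omega})}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The stability of topological state sums and of 3+1D Dijkgraaf-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a topological state sum $Z$ in any spacetime dimension $d\ge2$, we determine the effect of arbitrary small complex perturbations of its tensors. If $Z(S^1\times S^{d-1})=1$, the perturbed partition function of every closed oriented manifold is the TQFT invariant times the exponential of a sum of local terms, up to an exponentially small error. Otherwise the state sum is unstable. This proves a conjecture of Kong and Wen. The result also holds in the presence of defects, and shows that the braiding described by $\zv$ is universal. As a special case, we obtain a convergent cluster expansion for lattice gauge theories with finite non-abelian gauge group at weak coupling.
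\end{abstract}

\maketitle

\section{Introduction}

State sums have served as lattice models of topological phases since the work of Dijkgraaf and Witten \cite{DW} and of Turaev and Viro \cite{TV}. Their tensors solve an overdetermined system of equations, so they are finely tuned. For a state sum to describe a phase, its invariants must survive when these equations are slightly violated. We know of no general proof that they do, and this paper gives one.

Let $Z$ be a topological state sum in spacetime dimension $d\ge2$. Let $X$ be a closed oriented manifold built from cubes, and let $T$ be a lattice obtained by cutting each edge of $X$ into $L$ pieces. A perturbation $V$ adds an arbitrary complex tensor, with entries of modulus at most $\|V\|$, at every cell $Q$ of the lattice. It need not be real, translation invariant or gauge invariant. Write $Z(T,V)$ for the perturbed partition function.

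Kong and Wen conjectured that a state sum is stable if and only if $|Z(S^1\times S^{d-1})|=1$, see \cite{KW} and \cite[Conjecture 2]{WW}. This number is the dimension of the space of topological local operators. Our first main result proves the conjecture in the following form.

\begin{thm}\label{thm main}
Let $Z$ be a nonzero topological state sum.
\begin{enumerate}
\item If $Z(S^1\times S^{d-1})=1$, there are $\ep,\theta>0$, independent of $L$, such that for $\|V\|\le\ep$ and large $L$,
$$Z(T,V)=\exp\Big(\sum_Q\sum_{1\le n\le\theta L}f_{Q,n}(V)\Big)\Big(Z(X)+O(L^de^{-\theta L})\Big).$$
Here $|f_{Q,n}|\le e^{-n}(\|V\|/\ep)^n$, and $f_{Q,n}$ depends only on the model within distance $O(n)$ of $Q$.
\item Otherwise no such formula holds for $X=S^d$. There are perturbations of size $O(L^{-d})$ for which $Z(T,V)=0$, and others for which $Z(T,V)$ is a fixed nonzero number.
\end{enumerate}
\end{thm}

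The number $\ep$ depends on $X$ only through the maximal number of cubes at a vertex. Part (1) implies exponential decay of correlations. For a self-adjoint transfer matrix it also gives a uniform spectral gap with the degeneracy predicted by the TQFT (Corollaries \ref{cor decay} and \ref{cor gap}).

We prove part (1) for state sums with defects, see Theorem \ref{thm stable}. Let $G$ be a finite group and $\om\in Z^4(G,\C^\times)$. Kong, Tian and Zhou \cite{KTZ} computed the center $\zv$, which describes the defects of 3+1D Dijkgraaf-Witten theory. Its simple strings are the objects $A(h,H,\psi)$, and its particles are the representations of $G$. Our second result says that their braiding belongs to the whole phase.

\begin{thm}\label{thm main2}
Take disjoint framed surfaces labeled by simple objects of $\zv$, and loops labeled by irreducible representations of $G$, in a closed oriented 4-manifold. Under every sufficiently small perturbation, their normalized correlation function converges exponentially fast to its topological value as $L\to\infty$.
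\end{thm}

The normalization is a ratio of partition functions and involves no counterterms, see Theorem \ref{thm braid}. Our third result concerns Wilson's lattice gauge theory.

\begin{thm}\label{thm main3}
For every finite group $G$ and every $d\ge3$, Wilson's theory at weak coupling, possibly twisted by $\om\in Z^d(G,\C^\times)$, has a convergent cluster expansion. Up to local terms, its partition function on every closed oriented manifold converges to the Dijkgraaf-Witten invariant. Its free energy density is analytic in the plaquette weights near zero coupling.
\end{thm}

Three lines of earlier work lead to these results.

(1) The classification of 3+1D topological orders \cite{LKW}, and the interpretation of the center in \cite{KTZ}, take a fixed-point model to represent a phase. For commuting projector Hamiltonians this was justified by Bravyi, Hastings and Michalakis \cite{BHM}, who proved the stability of the gap and of the anyon data. Their theorem concerns Hermitian evolution on a fixed space. It does not address partition functions on general spacetimes, which Kong, Wen and Wang proposed as invariants of a phase \cite{KW,WW}.

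(2) Stability under changes of a tensor is a different question from stability under changes of a Hamiltonian. Tensor network representations of topological wave functions can be unstable \cite{CZ}, although stable examples exist in three dimensions \cite{WDVS}. Kennedy and Rychkov rigorously analyzed the high and low temperature fixed points of the tensor renormalization group \cite{KR1,KR2}, which carry no topological order. In \cite{KW,WW}, stability is phrased informally in terms of such a flow. We do not construct a flow on tensors. We take the formula in Theorem \ref{thm main}(1) as the definition of stability.

(3) For finite abelian groups, the weak coupling expansion is classical \cite{Se}. Borgs \cite{Bo} observed that it does not extend directly to non-abelian groups, because linked vortices interact at any distance. Szlach\'anyi and Vecserny\'es \cite{SV} stated an expansion in terms of knots. Cao \cite{Ca} developed their decomposition, and Adhikari and Cao \cite{AC} proved correlation decay by a probabilistic argument. The latter authors report that they could not reconstruct the proof in \cite{SV}. They identify many-body linking, as in the Borromean rings, as the main obstacle to a cluster expansion.

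Our proof has three ingredients. First, we retriangulate the complement of a set of perturbed cells by a Whitney-type mesh, as in quadtree mesh generation \cite{BEG}. This bounds its amplitude without any positivity. Second, we group the perturbed cells into multiscale clusters in the style of Fr\"ohlich and Spencer \cite{FS}, see also \cite{ABEH}. These clusters interact only in pairs, so the obstacle in (3) disappears. By itself this step gives only stretched exponential decay. Third, we recover exponential decay from exact cancellations, using separation by boxes as in \cite{SV,Ca}.

\section{Topological state sums}\label{sec def}

In this section we define state sums with defects and their perturbations, and state the general stability theorem.

\medskip
\noindent{\bf Convention}: Every triangulation is finite and has a total order on its vertices. Two triangulations {\em agree on} $A$ if both contain $A$ as a subcomplex, with the same order on its vertices.

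\subsection{State sums on a cubical complex}
A {\em cubical complex} $X$ is a union of faces of a cube $[0,1]^m$. Let $d$ be its dimension, and let $\Delta$ bound the number of faces of $X$ containing any one vertex. The {\em carrier} of a point or simplex is the smallest face containing it. All triangulations of subsets of $X$ are linear, with each simplex inside a face.

Every compact polyhedron is PL homeomorphic to a cubical complex, in such a way that finitely many given subpolyhedra become unions of faces. Indeed, for a simplicial complex on $\{1,\dots,m\}$, take the faces $\{x_i=1\text{ for }i\in\tau,\ x_i=0\text{ for }i\notin\sigma\}$, where $\emptyset\ne\tau\subset\sigma$ are simplices.

Given an integer $L$, we identify $X$ with its dilation in $[0,L]^m$ and use the maximum norm. Thus all distances in $X$ are at most $L$. Let $p\in X$, and let $s>0$ be smaller than $L$ and than all nonzero numbers $\min(p_i,L-p_i)$. We then call
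$$C(p,s)=\{y\in X: |y-p|\le s\}$$
a {\em cone}. Every face meeting it contains $p$, so it is the cone with apex $p$ over its base $\dot C=\{|y-p|=s\}$. Its interior in $X$ is $C^\circ=C\setminus\dot C$.

A {\em state sum on $X$} assigns to each ordered simplex $\sigma$ a finite nonempty set of labels, and a complex weight $w_\sigma$ which is a function of the labels of $\sigma$ and its faces. These data may depend on the position of $\sigma$, which allows for defects and boundaries. We require that only finitely many different arrays $w_\sigma$ occur. For a triangulation $T$ and a subcomplex $A$, define a function of the labelings $\ell_A$ of $A$ by
$$E_T(A)(\ell_A)=\sum_{\ell|_A=\ell_A}\ \prod_{\sigma\in T\setminus A}w_\sigma(\ell).$$

\begin{defn}\label{def top}
The state sum is {\em topological} if $E_T(A)=E_{T'}(A)$ in the following two cases:
\begin{enumerate}
\item $T,T'$ triangulate $X$ and agree on $A$;
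\item $T,T'$ triangulate a cone $C$ and agree on $A\supset\dot C$.
\end{enumerate}
We then write $Z(X)=E_T(\emptyset)$, where $T$ triangulates $X$.
\end{defn}

\begin{defn}\label{def simple}
The state sum is {\em simple} if the following holds for every triangulated cone $C$ and every subcomplex $A\subset C^\circ$, including $A=\emptyset$. The matrix $E_T(A\cup\dot C)$, with rows indexed by labelings of $A$ and columns by labelings of $\dot C$, has rank one.
\end{defn}

In other words, every local operator looks like a scalar from outside. We show in Section \ref{sec crit} that, without defects, this follows from $Z(S^1\times S^{d-1})=1$.

\subsection{Perturbations}
A {\em cell} is a closed unit cube of any dimension of the integer grid in $X$. Let $\Lambda$ be the set of cells. Fix an integer $b$. A {\em lattice of size $L$} is a triangulation $T$ of $X$ in which every cell is a subcomplex with at most $b$ simplices. For $Q\in\Lambda$, let $w_Q$ be the product of the weights of the simplices that lie in $Q$ but in no smaller cell.

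A {\em perturbation} is a family $V=(V_Q)$ of complex functions, where $V_Q$ depends on the labels in $Q$. Put $\|V\|=\max_{Q,\ell}|V_Q(\ell)|$ and
$$Z(T,V)=\sum_\ell\prod_{Q\in\Lambda}\big(w_Q(\ell)+V_Q(\ell)\big).$$
This includes all small changes of the individual tensors $w_\sigma$. It also includes an increase of the bond dimension: one first adds new labels, and gives weight zero to every simplex on whose faces a new label appears.

Let $N_r(Q)$ be the union of the cells that can be reached from $Q$ in at most $r$ steps, where consecutive cells must intersect. Set
$$\ka=10^{d+1},\qquad M=4\ka^2,\qquad \theta=\frac1{30\ka^3}.$$

\begin{thm}\label{thm stable}
Consider a simple topological state sum on $X$. There is $\ep>0$, depending only on $d,\Delta,b$ and the finite list of weights, and there is a constant $K_X$, with the following property. For every lattice $T$ of size $L\ge K_X$ and every $V$ with $\|V\|\le\ep$,
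\begin{equation}\label{eq main}
\big|Z(T,V)e^{-F(V)}-Z(X)\big|\le K_XL^de^{-\theta L},\qquad F=\sum_{Q\in\Lambda}\ \sum_{1\le n\le\theta L}f_{Q,n}.
\end{equation}
Each $f_{Q,n}$ is a homogeneous polynomial of degree $n$ in $V$, with $|f_{Q,n}(V)|\le e^{-n}(\|V\|/\ep)^n$. It is determined by the restriction of the cells, the triangulation, the weights and $V$ to $N_{4\ka^2n}(Q)$.
\end{thm}

The last sentence means that isomorphic neighborhoods give equal terms, even when they lie in different complexes. We do not assume that $Z(X)\ne0$. The proof occupies Sections \ref{sec local} and \ref{sec cluster}.

\section{Factorization and coarse graining}\label{sec local}

In this section and the next, the state sum is simple and topological, and $L$ is large in terms of $X$. The letter $c$ denotes positive constants depending only on $d,\Delta,b$ and the list of weights. The constants $K_X$ may also depend on $X$. Both may change from line to line. For a nonempty set $S$ of cells, let $\bar S$ be their union and put $\de(S)=1+\operatorname{diam}\bar S$.

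\subsection{Cones}
A {\em lattice cone} is a cone $C(p,s)$ with integral $p$ and $s$. It is a union of cells. We call it {\em admissible} if $s\le L/5\ka$ and $C(p,2s)$ is also a cone.

\begin{lemma}\label{lem cone}
\begin{enumerate}
\item If $\ka\de(S)<L$, then $\bar S$ lies in the interior of a lattice cone of radius at most $\ka\de(S)/5$. If $\de(S)\le L/M$, this cone is admissible.
\item Let $U$ be a set of at most $n\le L/M$ cells, and let $Q\in U$. There is an admissible cone $C$ of radius at most $\ka n$ such that $Q\subset C^\circ$, and every cell of $U$ is either contained in $C^\circ$ or disjoint from it.
\item A lattice cone of radius $s$ which contains a cell $Q$ lies in $N_{2s+1}(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in X$ be an integral point, and let $r\ge1$ be an integer with $\ka r<L$. At most $d$ of the numbers $u_i=\min(x_i,L-x_i)$ are nonzero. So for some $R=10^jr$ with $0\le j\le d$, none of them lies in $(R,10R]$. Round each coordinate with $u_i\le R$ to the nearer of $0$ and $L$. This gives a point $p\in X$ with $|x-p|\le R$, and $C(p,s)$ is a cone for all $s\le10R$. Note that $r\le R\le\ka r/10$.

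For (1), take $x\in\bar S$, $r=\de(S)$ and $s=2R$.

For (2), take $x\in Q$ and $r=2n$. For each integer $s\in[2R,4R]$, the cone $C(p,s)$ is admissible and contains $Q$ in its interior. On any cell, the values of $|y-p|$ fill an interval of length at most one with integral ends. Hence each cell of $U$ violates the last requirement for at most one value of $s$. There are more than $n$ values.

For (3), every integral point of the cone is joined to the apex by a chain of at most $s$ cells inside one face.
\end{proof}

We also need a bound on volume growth. A face at distance less than $L$ from a point shares a vertex with the carrier of that point. So a set of diameter less than $L$ meets at most $2^d\Delta$ faces. If $L$ exceeds the number of faces of $X$, it follows that for all $r\ge0$,
\begin{equation}\label{eq growth}
\text{a ball of radius $r$ contains at most $c(1+r)^{d+1}$ centers of cells.}
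\end{equation}

\subsection{Factorization}
Let $D$ be a union of cells, $D^\circ$ its interior in $X$, and $\dot D=D\setminus D^\circ$. For a set $S$ of cells in $D^\circ$, define
$$\beta_D(S)=\sum\ \prod_{Q\in S}V_Q\prod_{Q\notin S}w_Q .$$
The products run over the cells of $D$ not contained in $\dot D$, and the sum runs over the labels of the simplices of $D$ not contained in $\dot D$. This is a function of the labels on $\dot D$. Put $W(S)=\beta_X(S)$. Expanding the product in $Z(T,V)$ gives
\begin{equation}\label{eq expand}
Z(T,V)=\sum_{S\subset\Lambda}W(S),\qquad W(\emptyset)=Z(X).
\end{equation}

Let $C$ be a lattice cone with $\bar S\subset C^\circ$. Both $\beta_C(S)$ and $\beta_C(\emptyset)$ are linear combinations of the rows of $E_T(\bar S\cup\dot C)$, and $\beta_C(\emptyset)\ne0$. By simplicity there is a unique number $z_C(S)$ with
$$\beta_C(S)=z_C(S)\beta_C(\emptyset).$$
Let $D\supset C$, and let $S'$ be a set of cells in $D^\circ$ that do not meet $C^\circ$. Summing first over the labels in $C^\circ$, we get
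\begin{equation}\label{eq fact}
\beta_D(S\cup S')=z_C(S)\,\beta_D(S').
\end{equation}
In particular, $z_C(S)$ does not change when $C$ is replaced by a larger lattice cone. By Lemma \ref{lem cone}(1), two admissible cones that intersect lie in a common lattice cone. So $z_C(S)$ is the same for all admissible $C$ with $\bar S\subset C^\circ$, and we denote it by $z(S)$.

\begin{defn}
A {\em peeling} of $S$ is an ordered partition $(S_1,\dots,S_k)$, with empty parts allowed, for which there are admissible cones $C_i$ such that $\bar S_i\subset C_i^\circ$ and no cell of $S_{i+1}\cup\dots\cup S_k$ meets $C_i^\circ$. A set is {\em peelable} if it has a peeling.
\end{defn}

Intersecting a peeling with a subset of $S$ gives a peeling of that subset.

\begin{lemma}\label{lem peel}
For a peelable set $S$, the product $z(S):=\prod_iz(S_i)$ is independent of the peeling, and $W(S)=z(S)Z(X)$. A set $S$ is peelable if $\de(S)\le L/M$ or if $|S|\le L/M$.
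\end{lemma}
\begin{proof}
Suppose first that $\bar S$ lies in the interior of an admissible cone $C$, and that $S_1\ne\emptyset$. Apply (\ref{eq fact}) in a lattice cone containing $C\cup C_1$. This gives $z(S)=z(S_1)z(S\setminus S_1)$. By induction, the new definition agrees with the old one in this case. For two peelings of a general set $S$, it follows that
$$\prod_iz(S_i)=\prod_{i,j}z(S_i\cap S'_j)=\prod_jz(S'_j).$$
The formula for $W(S)$ follows from (\ref{eq fact}) with $D=X$. The last assertion follows from Lemma \ref{lem cone}(1), or from repeated use of Lemma \ref{lem cone}(2).
\end{proof}

\subsection{Coarse graining}
The obvious bound on $z(S)$ is exponential in the volume of a cone containing $S$. Topological invariance gives a much better one. Let $\cN(S,r)$ be the least number of sets of diameter at most $r$ that cover $\bar S$. Sums over $j$ below run over integers $j\ge0$.

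\begin{prop}\label{prop bound}
If $\bar S$ lies in the interior of an admissible cone of radius $s$, then
$$|z(S)|\le\|V\|^{|S|}\exp\Big(c+c\sum_{2^j<s}\cN(S,2^j)\Big).$$
For every set $S$ of cells,
$$|W(S)|\le K_X\|V\|^{|S|}\exp\Big(c\sum_{2^j<L}\cN(S,2^j)\Big).$$
\end{prop}
\begin{proof}
Let $C=C(p,s)$ be the given cone and put $Y=C(p,2s)$. For the second bound, put $C=Y=X$ and $s=L$ instead. In both cases $Y$ is a union of faces of an integral box with sides of length at most $4s$. For each union of cells $A\subset C$, we construct a triangulation $T_A$ of $Y$ which agrees with $T$ on $A$.

\step{Step 1: the mesh.}
The grid of level $j$ divides each side $[a,a']$ of the box at the points of $a+2^j\Z$ and at $a'$. A {\em block of level $j$} is a relatively open cell of this grid that lies in $Y$. We use the levels $0\le j\le J$, where $J$ is least with $2^J\ge4s$. Each block of level $j<J$ lies in a unique block of level $j+1$, its parent.

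Call a block of level $j\ge1$ {\em split} if $2^j\ge s$, or if it is a face of a block of level $j$ whose closure meets $A$. Here a block counts as a face of itself. Faces of split blocks and parents of split blocks are split. A {\em leaf} is a block which is not split but whose parent is split.

The leaves partition $Y$, and the open cells of $A$ are leaves. The parent of a face of a leaf is a face of a split block, hence is split. So the boundary of a leaf is a union of leaves of lower dimension.

Triangulate $A$ by $T$. Then treat the other leaves in order of increasing dimension, coning the boundary of each from its center. Order the vertices of $A$ first, as in $T$. Order the new vertices after them, by the dimension of the leaf and then lexicographically. This defines $T_A$.

If $Y$ is a cone and $2^j<s$, then a block of level $j$ whose closure meets $C$ has closure disjoint from $\dot Y$. So the triangulation of $\dot Y$ does not depend on $A$.

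\step{Step 2: the number of simplices.}
There are at most $c$ blocks with $2^j\ge s$ if $Y$ is a cone, and at most $K_X$ if $Y=X$. If $2^j<s$, a set of diameter at most $2^j$ meets the closures of at most $c$ blocks of level $j$. So for $A=\bar S$ there are at most $c\,\cN(S,2^j)$ split blocks of level $j$. Each has at most $3^d$ children.

The leaves are disjoint unions of open cells. Hence any point lies in the closures of at most $3^d\Delta$ leaves. A simplex of $T_A$ is the join of a simplex in $A$, or of the center of a leaf, with the centers of some leaves whose closures contain it. So there are at most $c$ simplices per leaf, and
$$\#T_{\bar S}\le c+c\sum_{2^j<s}\cN(S,2^j).$$
When $Y=X$, the first term is replaced by $K_X$.

\step{Step 3: the estimates.}
Let $q\ge1$ bound the sizes of the label sets and the moduli of the weights. Let $Y=X$. By Definition \ref{def top}, we may compute $W(S)$ with $T_{\bar S}$ in place of $T$. Then $|W(S)|\le\|V\|^{|S|}q^{2\#T_{\bar S}}$, which is the second bound.

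Now let $Y=C(p,2s)$. Let $\beta'(S)$ be the amplitude of $Y$ computed with $T_C$, with $V_Q$ in place of $w_Q$ for $Q\in S$. It is a function of the labels on the coarse triangulation of $\dot Y$. Since $T_C$ agrees with $T$ on $C$, we have $\beta'(S)=z(S)\beta'(\emptyset)$.

By Definition \ref{def top}, we may compute $\beta'(S)$ with $T_{\bar S}$. So its entries are at most $\|V\|^{|S|}q^{2\#T_{\bar S}}$ in modulus. Likewise we may compute $\beta'(\emptyset)$ with $T_\emptyset$, which has at most $c$ simplices. Thus the entries of $\beta'(\emptyset)$ lie in a finite set determined by $d,\Delta,b$ and the list of weights. By simplicity they are not all zero, so one of them has modulus at least $1/c$. This gives the first bound.
\end{proof}

\section{The cluster expansion}\label{sec cluster}

We prove Theorem \ref{thm stable} in four steps.

\step{Step 1: polymers.}
Two nonempty sets of cells $S,S'$ are {\em far apart} if
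$$\dist(\bar S,\bar S')>M\min(\de(S),\de(S')).$$
This relation passes to nonempty subsets. A {\em polymer} is a nonempty set of cells which has no partition into two or more parts that are pairwise far apart.

If two partitions of $S$ have parts that are pairwise far apart, so does their common refinement. Hence $S$ has a finest such partition, and its parts are polymers. Conversely, a family of polymers that are pairwise far apart is the finest such partition of its union. So subsets of $\Lambda$ correspond bijectively to these families.

Order the polymers $\ga_1,\dots,\ga_k$ of $S$ by increasing $\de$. All distances are at most $L$, so $\de(\ga_i)<L/M$ for $i<k$. By Lemma \ref{lem cone}(1), such a $\ga_i$ lies in the interior of an admissible cone of diameter at most $\ka\de(\ga_i)$. This cone misses all the later polymers. By (\ref{eq fact}),
\begin{equation}\label{eq poly}
W(S)=z(\ga_1)\cdots z(\ga_{k-1})\,W(\ga_k).
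\end{equation}
If $\ga_k$ is peelable, then $S$ is peelable and $z(S)=\prod_iz(\ga_i)$.

Call a polymer {\em wild} if it is not peelable. By Lemma \ref{lem peel}, a wild polymer $\Gamma$ has $\de(\Gamma)>L/M$ and $|\Gamma|>L/M$. In particular, only $\ga_k$ can be wild. Let
$$\Xi=\sum\prod_\ga z(\ga),$$
where the sum is over families of peelable polymers that are pairwise far apart. Let $\Xi_\Gamma$ be the same sum restricted to polymers far apart from $\Gamma$. Then (\ref{eq expand}), (\ref{eq poly}) and Lemma \ref{lem peel} give the exact formula
\begin{equation}\label{eq exact}
Z(T,V)=Z(X)\,\Xi+\sum_{\Gamma\text{ wild}}W(\Gamma)\,\Xi_\Gamma .
\end{equation}

\step{Step 2: the size and number of polymers.}
Put $\nu=2M+3$ and $t=\log_2\nu$.

\begin{lemma}\label{lem count}
A polymer $\ga$ with $n$ cells satisfies
$$\de(\ga)\le2n^t,\qquad\sum_{2^j\le M\de(\ga)}\cN(\ga,2^j)\le cn.$$
At most $c^n$ polymers with $n$ cells contain a given cell.
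\end{lemma}
\begin{proof}
We construct partitions $\mathcal H_i$ of $\ga$ into at most $n/2^i$ parts, each with $\de\le2\nu^i$. Start with the partition $\mathcal H_0$ into single cells. Suppose that $\mathcal H_i$ has at least two parts. Join two parts by an edge if their distance is at most $2M\nu^i$. An isolated part would be far apart from its complement in $\ga$, so there is none.

A minimal set of edges covering all vertices of this graph is a disjoint union of stars. Merge the parts in each star to obtain $\mathcal H_{i+1}$. The number of parts is at least halved, and each new part has $\de\le6\nu^i+4M\nu^i=2\nu^{i+1}$.

The process ends with a single part at some stage $i_*\le\log_2n$. Hence $\de(\ga)\le2\nu^{i_*}\le2n^t$. For $i<i_*$, there are at most $t+1$ values of $j$ with $2\nu^i\le2^j<2\nu^{i+1}$, and for these $\cN(\ga,2^j)\le n/2^i$. The term $j=0$ is at most $n$. There are at most $c$ remaining terms, each equal to one. This proves the second inequality.

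Whenever a star is merged, join a cell in each outer part to a cell in the central part. These edges form a spanning tree of $\ga$. Let $|\eta|$ be the distance between the centers of the two cells joined by an edge $\eta$. At most $n/2^i$ edges are created from $\mathcal H_i$, and they have $1+|\eta|\le(2\nu)^{i+1}$. So $\prod_\eta(1+|\eta|)\le(2\nu)^{4n}$.

Traverse the tree from the given cell, using each edge twice. This gives a walk of $2n-2$ steps which determines $\ga$, and along which the product of the numbers $1+|\eta|$ is at most $(2\nu)^{8n}$. By (\ref{eq growth}), the sum of $(1+|\eta|)^{-d-2}$ over all possible steps from a cell is at most $c$. So the number of such walks is at most $(2\nu)^{8n(d+2)}c^{2n}$.
\end{proof}

\begin{lemma}\label{lem weight}
A peelable polymer satisfies $|z(\ga)|\le(c\|V\|)^{|\ga|}$. A wild polymer satisfies $|W(\Gamma)|\le K_X(c\|V\|)^{|\Gamma|}$.
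\end{lemma}
\begin{proof}
Suppose that a polymer $\ga$ lies in the interior of an admissible cone. We may take the radius to be at most $M\de(\ga)$. This follows from Lemma \ref{lem cone}(1) if $\de(\ga)\le L/M$, and is automatic otherwise. Proposition \ref{prop bound} and Lemma \ref{lem count} now give the first bound for $\ga$.

For a general peelable polymer, choose a peeling and decompose each part into its own polymers. By Step 1, $z(\ga)$ is the product of the values of $z$ on these polymers, and the previous case applies to each of them. Finally, a wild polymer has $L<M\de(\Gamma)$. So the second bound also follows from Proposition \ref{prop bound} and Lemma \ref{lem count}.
\end{proof}

\step{Step 3: convergence.}
Write $\ga\not\sim\ga'$ if $\ga$ and $\ga'$ are not far apart. A {\em cluster} is a nonempty finite multiset of polymers which is connected for this relation. We use the criterion of Koteck\'y and Preiss \cite{KP}, in the form proved in \cite{Ue}. Suppose that complex weights $u(\ga)$ satisfy
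\begin{equation}\label{eq KP}
\sum_{\ga'\not\sim\ga}|u(\ga')|e^{|\ga'|}\le|\ga|\qquad\text{for all }\ga.
\end{equation}
Then the partition function of any subfamily of polymers is the exponential of an absolutely convergent sum over the clusters in that subfamily. The term of a cluster is the product of its weights times a coefficient independent of $u$. Moreover, for each $\ga$, the moduli of the terms whose cluster contains some $\ga'\not\sim\ga$ sum to at most $|\ga|$.

Take $u(\ga)=e^{|\ga|}z(\ga)$ for peelable $\ga$, and $u(\ga)=0$ for wild $\ga$. If $\ga'\not\sim\ga$ and $|\ga'|=n$, then some cell of $\ga'$ is within distance $M\de(\ga')\le2Mn^t$ of some cell of $\ga$. By (\ref{eq growth}) and Lemmas \ref{lem count} and \ref{lem weight}, the left side of (\ref{eq KP}) is at most
$$|\ga|\sum_{n\ge1}n^{t(d+1)}(c\|V\|)^n.$$
We choose $\ep$ so small that this is at most $|\ga|$ for $\|V\|\le\ep$.

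The criterion then also applies to the smaller weights $z(\ga)$. It gives $\Xi\ne0$ and $|\Xi_\Gamma/\Xi|\le e^{|\Gamma|}$. Decrease $\ep$ if necessary. Since wild polymers have more than $L/M$ cells, (\ref{eq exact}) gives
\begin{equation}\label{eq error}
\Big|\frac{Z(T,V)}{\Xi}-Z(X)\Big|\le K_X|\Lambda|\sum_{n>L/M}(c\ep)^n\le K_XL^de^{-L/M}.
\end{equation}

\step{Step 4: the local terms.}
Replace each $V_Q$ by $\lambda_QV_Q$ with $|\lambda_Q|\le1$. This multiplies $z(S)$ by $\lambda^S=\prod_{Q\in S}\lambda_Q$. Collecting the clusters by monomials, we write $\log\Xi=\sum_\bk\phi(\bk)\lambda^\bk$, where $\bk=(k_Q)$ runs over nonzero multi-indices. Apply the last part of the criterion to the weights $u$ and the polymer $\{Q\}$. We get
\begin{equation}\label{eq phi}
\sum_{\bk:\,k_Q\ge1}|\phi(\bk)|e^{|\bk|}\le1.
\end{equation}
Define
$$f_{Q,n}=\sum_{|\bk|=n}\frac{k_Q}{n}\,\phi(\bk).$$
This is a homogeneous polynomial of degree $n$ in $V$. By (\ref{eq phi}), it is bounded by $e^{-n}$ for $\|V\|\le\ep$. Also $|\log\Xi-F|\le|\Lambda|e^{-\theta L}$ when all $\lambda_Q=1$. Together with (\ref{eq error}), this proves (\ref{eq main}).

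It remains to prove locality. This needs an argument, since a polymer with $n$ cells can have diameter much larger than $n$. Let $|\bk|=n\le\theta L$ and $k_Q\ge1$, and let $U$ be the support of $\bk$. All subsets of $U$ are peelable. By Step 1, $\phi(\bk)$ is therefore the coefficient of $\lambda^\bk$ in
\begin{equation}\label{eq log}
\log\sum_{S\subset U}z(S)\lambda^S.
\end{equation}
Take a cone $C$ as in Lemma \ref{lem cone}(2). Let $U_1$ consist of the cells of $U$ in $C^\circ$, and put $U_2=U\setminus U_1$. For $S\subset U$, the set $S\cap U_1$ followed by a peeling of $S\cap U_2$ is a peeling of $S$. So $z(S)=z(S\cap U_1)z(S\cap U_2)$. Hence (\ref{eq log}) is a function of the variables in $U_1$ plus a function of the variables in $U_2$. It follows that $\phi(\bk)=0$ unless $U_2=\emptyset$. By Lemma \ref{lem cone}(3), only those $\bk$ supported in $N_{3\ka n}(Q)$ contribute to $f_{Q,n}$.

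The cells of $N_{3\ka n}(Q)$ form a set with $\de\le7\ka n\le L/M$. By Lemma \ref{lem cone}(1) and (3), they lie in the interior of an admissible cone contained in $D=N_{3\ka^2n}(Q)$. In turn, $D$ lies in a lattice cone by Lemma \ref{lem cone}(1), so $\beta_D(\emptyset)\ne0$. For every set $S$ of cells in $N_{3\ka n}(Q)$, the number $z(S)$ is thus characterized by $\beta_D(S)=z(S)\beta_D(\emptyset)$. This equation only involves the data in $N_{4\ka^2n}(Q)$. The proof of Theorem \ref{thm stable} is complete.\qed

\begin{cor}\label{cor decay}
In Theorem \ref{thm stable}, suppose that $Z(X)\ne0$, that $\|V\|\le\ep/2$, and that $L$ is large. Let $O,O'$ be functions of modulus at most one of the labels in distinct cells $Q,Q'$. Their normalized expectations in the perturbed model satisfy
$$|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le c\,e^{-\dist(Q,Q')/9\ka^2}+K_XL^de^{-\theta L}.$$
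\end{cor}
\begin{proof}
Multiply the perturbed weights of $Q$ and $Q'$ by $1+xO$ and $1+x'O'$. For $|x|,|x'|\le1/c$ this is a perturbation of size at most $\ep$. The quantity to be bounded is $|\partial_x\partial_{x'}\log Z|$ at the origin. By (\ref{eq main}), $\log Z-F$ is a constant plus a holomorphic function of size $K_XL^de^{-\theta L}$. At most $cn^{d+1}$ terms of degree $n$ in $F$ depend on $x$. None depends on both variables unless $8\ka^2n\ge\dist(Q,Q')$. Now apply Cauchy's estimate.
\end{proof}

\section{The stability criterion}\label{sec crit}

\subsection{State sums on manifolds}
We now consider state sums without defects, for $d\ge2$. The label set and weight of a $k$-simplex depend only on $k$ and, when $k=d$, on whether its order matches the orientation of the manifold.

\begin{defn}\label{def manifold}
Such data form a {\em $d$-dimensional topological state sum} if, for every triangulated oriented PL $d$-ball $B$, the amplitude $E_T(\partial B)$ depends only on the ordered and oriented triangulation of $\partial B$.
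\end{defn}

This is the local form of triangulation independence on which the constructions in \cite{DW,TV,BW,CKY,DR} are based. We check the case needed below.

\begin{example}\label{ex DW}
Let $G$ be a finite group, $d\ge3$, and $\om\in Z^d(G,\C^\times)$. Edges are labeled by $G$, and vertices have weight $1/|G|$. A $d$-simplex has weight $\om^{\pm1}$ if its labels form a flat connection, and weight zero otherwise. All other weights are one.

A flat connection on $\partial B$ extends to $B$ uniquely up to gauge transformations at the interior vertices. The extension lifts to the contractible space $EG$. So the value of $\om$ on it depends only on the boundary data, and Definition \ref{def manifold} holds. Every flat connection on $S^1\times S^{d-1}$ is pulled back from $S^1$, so $Z(S^1\times S^{d-1})=|G|/|G|=1$.
\end{example}

\begin{lemma}\label{lem PL}
Let $N$ be a compact oriented PL $d$-manifold and $A\supset\partial N$ a triangulated subpolyhedron. Then $E_T(A)$ is the same for all triangulations $T$ of $N$ that agree on $A$.
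\end{lemma}
\begin{proof}
By the relative Alexander theorem \cite[Theorem 3.2.B]{TV}, two such triangulations are related by stellar subdivisions at simplices outside $A$, and their inverses. Each move changes only the interior of a ball, and this interior misses $A$. The same is true of moving one vertex outside $A$ to another place in the order. Apply Definition \ref{def manifold}.
\end{proof}

So we get a topological state sum on every cubical complex which is a closed oriented PL $d$-manifold. We also get a TQFT by the construction of \cite[Section 2]{TV}, which we recall. For a closed oriented triangulated $(d-1)$-manifold $Y$, take the amplitude of $Y\times[0,1]$ with the weights of one end included. It is an idempotent $\Pi_Y$ on the functions of the labels of $Y$. Its image $\cV(Y)$ is the state space, and $\dim\cV(Y)=Z(S^1\times Y)$.

As in any TQFT, $\cA=\cV(S^{d-1})$ is a commutative Frobenius algebra \cite{Sa}. Its unit is the amplitude of a ball. If $\vartheta$ is its counit, then a sphere with $N$ balls removed gives the form $\vartheta(a_1\cdots a_N)$. If $\cA=0$, then the invariants of all nonempty closed manifolds vanish. We call the state sum {\em nonzero} if $\cA\ne0$.

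\subsection{The conjecture of Kong and Wen}
Call a $d$-dimensional topological state sum {\em stable} if the conclusion of Theorem \ref{thm stable} holds for every closed oriented cubical $d$-manifold and every $b$. The next theorem, together with its proof, gives Theorem \ref{thm main}.

\begin{thm}\label{thm crit}
A nonzero $d$-dimensional topological state sum is stable if and only if $Z(S^1\times S^{d-1})=1$.
\end{thm}
\begin{proof}
Suppose that $\dim\cA=1$. Let $C$ be a triangulated cone and $A\subset C^\circ$ a subcomplex. Then $C$ is a PL ball. Attaching an external collar to $C$ does not change its PL type relative to $A$ and the boundary. By Lemma \ref{lem PL}, the matrix $E_T(A\cup\dot C)$ factors through $\Pi_{\dot C}$, so its rank is at most one. The unit of $\cA$ is nonzero and is a linear combination of its rows. So the rank is one, the state sum is simple, and Theorem \ref{thm stable} applies.

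Suppose that $\dim\cA\ge2$. We claim that $\ker\vartheta$ contains an invertible element. Otherwise this hyperplane lies in the finite union of the maximal ideals, and hence equals one of them. It is then a nonzero ideal killed by $\vartheta$, which is impossible in a Frobenius algebra. There are also invertible elements outside $\ker\vartheta$. Every invertible element of $\cA$ is of the form $e^a$.

Take $X=\partial[0,1]^{d+1}$, and choose $N\ge L^d/c$ pairwise disjoint $d$-cells $Q$. Given $a\in\cA$, perturb each $w_Q$ so that the amplitude $\beta_Q(\emptyset)=1\in\cV(\partial Q)\cong\cA$ becomes $e^{a/N}$. This is done by a function $V_Q$ of the labels on $\partial Q$ alone. Only finitely many triangulations of $\partial Q$ occur. Hence
$$\|V\|=O(L^{-d}),\qquad Z(T,V)=\vartheta(e^a).$$
If the state sum were stable, the bounds on $f_{Q,n}$ would make $F(V)$ bounded as $L\to\infty$. By (\ref{eq main}), $\vartheta(e^a)$ would then vanish if and only if $Z(S^d)$ vanishes. But $\vartheta(e^a)$ is zero for some $a$ and nonzero for others.
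\end{proof}

\subsection{The transfer matrix}
Let $Y$ be a closed oriented cubical $(d-1)$-manifold, dilated by $L$. Subdivide the cells of $Y\times\mathbb R$ barycentrically, ordering the vertices by the dimension of their cells. Let $V$ be invariant under unit time translation. The {\em transfer matrix} $\mathbb T$ is the perturbed amplitude of $Y\times[0,1]$, with the weights of one end included.

\begin{cor}\label{cor gap}
Suppose that $Z(S^1\times S^{d-1})=1$, that $\|V\|\le\ep$, and that $\mathbb T$ has real eigenvalues, for example because it is self-adjoint. For large $L$ there is $\mu>0$ such that exactly $\dim\cV(Y)$ eigenvalues of $\mathbb T$, counted with multiplicity, have modulus $\mu(1+O(e^{-\theta L/3}))$. All the others have modulus at most $\mu e^{-\theta/5}$.
\end{cor}
\begin{proof}
For $k=1,2,3$, let $X_k$ be the product of $Y$ with a polygon of $4k$ edges in $[0,1]^{2k}$. Its perturbed partition function is $\operatorname{Tr}\mathbb T^{4kL}$. By locality $F=4kL\Phi$, with $\Phi$ independent of $k$. Put $\mu=|e^\Phi|$ and $\eta=L^de^{-\theta L}$. For each eigenvalue $\lambda_i$, put $x_i=(\lambda_i/\mu)^{4L}\ge0$. Then (\ref{eq main}) gives
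$$\sum_ix_i^k=\dim\cV(Y)+O(\eta),\qquad k=1,2,3.$$
Hence $\sum_ix_i(1-x_i)^2=O(\eta)$. So the $x_i\le1/2$ have sum $O(\eta)$, and each of the others is $1+O(\sqrt\eta)$. The case $k=1$ determines how many of the latter there are. Take $4L$-th roots.
\end{proof}

\subsection{Wilson's lattice gauge theory}
Let $X$ be a closed oriented cubical manifold of dimension $d\ge3$. Let $\varphi:G\to\C$ be a class function with $\varphi(1)=1$ and $\varphi(g^{-1})=\varphi(g)$. Wilson's theory has a variable in $G$ on each unit link, a weight $1/|G|$ at each vertex, and a weight $\varphi(g_P)$ on each plaquette $P$ with holonomy $g_P$. Weak coupling means that $\max_{g\ne1}|\varphi(g)|$ is small.

Let $T$ be the lattice whose simplices are the sets of vertices of a cell whose sets of odd coordinates form a chain. Order the vertices by their number of odd coordinates, breaking ties arbitrarily. For an edge $xy$ of $T$, let $g^*_{xy}$ be the product of the link variables along the path that changes the coordinates in order of their indices. The twisted theory has the further weight $\om^{\pm1}$ on each $d$-simplex, evaluated on the variables $g^*$.

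\begin{proof}[Proof of Theorem \ref{thm main3}]
Let $m_P$ be the number of $d$-cells containing $P$. Choose roots of the values of $\varphi$, with $1^{1/m_P}=1$. In Example \ref{ex DW}, replace the weight of each $d$-cell $Q$ by
$$\prod_{xy\subset Q}\de(g_{xy},g^*_{xy})\ \prod_{P\subset Q}\varphi(g_P)^{1/m_P}\prod_{\sigma\subset Q}\om^{\pm1}.$$
The resulting partition function is that of Wilson's theory. If $\varphi$ vanishes away from $1$, the new weight equals $w_Q$. The numbers $m_P$ are bounded in terms of $d$ and $\Delta$. So at sufficiently weak coupling this is a perturbation of size at most $\ep$. Section \ref{sec cluster} gives the expansion and the formula (\ref{eq main}).

Now let $X$ be the torus $(\partial[0,1]^2)^d$, with $L$ even. Then $Z(X)\ge1$, because the trivial bundle gives a state on the $(d-1)$-torus. The model is invariant under even translations. So $F/(4L)^d$ converges uniformly in $\varphi$ as $L\to\infty$, by locality and the bounds on $f_{Q,n}$. For large $L$, the partition function is a polynomial in the values of $\varphi$ with no zeros in a fixed polydisc. Its logarithm divided by $(4L)^d$ converges uniformly there, so the limit is analytic.
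\end{proof}

\section{Defects in 3+1D Dijkgraaf-Witten theory}\label{sec defect}

Let $\om\in Z^4(G,\C^\times)$ be normalized. By \cite[Section 3.1]{KTZ}, the simple objects of $\zv$ are of the form $A(h,H,\psi)$. Here $h\in G$, $H<C_G(h)$, and $\psi\in C^2(H,\C^\times)$ satisfies $d\psi=\tau_h(\om)^{-1}|_H$, where $\tau_h$ is the transgression. We realize these strings by simple topological state sums.

\subsection{Strings and particles on the lattice}
Let $X$ be a closed oriented cubical 4-manifold. Let $\Sigma$ be a closed locally flat surface which is a union of faces and has a trivialized normal bundle. We label it by $A(h,H,\psi)$.

\step{Step 1: the gauge fields.}
Let $\cP$ be the poset of faces of $X$. Let $\cP_1$ consist of the faces in $\Sigma$, and let $\cP_0$ consist of the others. The poset $\cQ$ of pairs $(a,b)\in\cP_1\times\cP_0$ with $a<b$ realizes the boundary $\Sigma\times S^1$ of a regular neighborhood of $\Sigma$. Represent the projection to $S^1$ by a functor $\alpha:\cQ\to\Z$. For $a\le b\le b'$ in $\cP$, put
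$$u(a,b,b')=\begin{cases}\alpha\big((a,b')\to(b,b')\big)&a,b\in\cP_1,\ b'\in\cP_0,\\ -\alpha\big((a,b)\to(a,b')\big)&a\in\cP_1,\ b,b'\in\cP_0,\\ 0&\text{otherwise.}\end{cases}$$
This is a 2-cocycle, since $\alpha$ is a functor.

Put $G_a=H$ for $a\in\cP_1$ and $G_a=G$ for $a\in\cP_0$. Define a category $\cE$ whose objects are the faces, with $\cE(a,b)=G_b$ for $a\le b$ and no other morphisms. The composite of $g:a\to b$ and $g':b\to b'$ is $h^{u(a,b,b')}gg'$. It is associative because $H$ centralizes $h$.

A {\em field} on a triangulation is a functor from its poset of simplices to $\cE$ that sends each simplex to its carrier. Gauge transformations are natural isomorphisms. A field amounts to an $H$-bundle on $\Sigma$ and a $G$-bundle on the complement, matched along $\Sigma\times S^1$, with holonomy $h$ around the meridian.

\step{Step 2: the action.}
The morphisms from $\cP_1$ to $\cP_0$, with their commutative squares, form a category equivalent to $\cQ\times H$. So the classifying space of $\cE$ is the double mapping cylinder of
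$$|\cP_1|\times BH\longleftarrow|\cQ|\times BH\longrightarrow|\cP_0|\times BG.$$
The two maps to $BG$ from the middle space factor through $B(\Z\times H)$, where they are given by $(n,x)\mapsto x$ and $(n,x)\mapsto h^nx$. The ratio of the two pullbacks of $\om$ is trivial on $BH$. Its slant product with the circle is $\tau_h(\om)|_H$, up to the sign convention. Hence $\psi$ trivializes this ratio. It glues $\om|_H$ and $\om$ to a class in $H^4(B\cE,\C^\times)$. We represent this class by a normalized cocycle $\Omega$ which equals $\om$ over $\cP_0$.

\step{Step 3: the state sum.}
A label of a simplex $\sigma$ is a family of morphisms $g_{\tau\sigma}$ of $\cE$, from the carrier of each proper face $\tau$ to the carrier $a$ of $\sigma$. The weight of $\sigma$ is zero unless the labels of $\sigma$ and its faces form a field. In that case it is $1/|G_a|$. For a 4-simplex, we multiply it by the product of $\Omega^{\pm1}$ over the simplices of its barycentric subdivision.

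A particle is an oriented loop in the 1-skeleton of $X$, disjoint from $\Sigma$, with an irreducible representation $\rho$ of $G$. Each vertex of the triangulation on the loop carries an additional basis index of $\rho$. The weight of an edge $\sigma$ of the loop from $v$ to $v'$ is multiplied by the matrix entry of $\rho(g_{v\sigma}g_{v'\sigma}^{-1})$.

Several disjoint surfaces and loops are superposed in the evident way. No chain in $\cP$ contains faces of two disjoint surfaces, so their cocycles $\Omega$ can be chosen independently. The weight of a simplex depends only on the defects that it touches.

\begin{prop}\label{prop defect}
This state sum is topological and simple.
\end{prop}
\begin{proof}
Two triangulations that agree on $A$ have a common subdivision that agrees with them on $A$. So let $T'$ subdivide $T$, and let $Y$ be the closure of the complement of $A$. The function $E_T(A)$ vanishes unless its argument restricts to a field on $Y\cap A$. In that case it is a sum over the isomorphism classes of extensions of this field to $Y$. Each class contributes its amplitude divided by the order of its automorphism group. Here isomorphisms are trivial on $Y\cap A$, and they preserve the amplitude because $\Omega$ is a cocycle.

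The functor $\cE\to\cP$ is an opfibration in groupoids. It defines a constructible stack on $X$ with stalk $BG_a$ on the open face $a$. Fields on any triangulation are the sections of this stack, by the exit path description of constructible stacks \cite{Tr}. So pullback along the map of posets $T'\to T$ is an equivalence of groupoids of fields, and it is the identity over $A$. This map carries the fundamental chain of $Y$ for $T'$ to that for $T$, and preserves holonomies along the loops. Hence $E_T(A)=E_{T'}(A)$.

Let $C$ be a cone whose apex has carrier $a$. The fields on $C$ form a groupoid equivalent to $BG_a$. We claim that restriction to $\dot C$ is an equivalence. If the apex is not on a surface, this holds because $S^3$ is simply connected. If it lies on $\Sigma$, then $\dot C\cap\Sigma$ is an unknot in $S^3$. The framing extends over the disc $C\cap\Sigma$, so the framed longitude is null-homotopic in the complement of the unknot. The $H$-bundle on the unknot therefore has trivial holonomy. The $G$-bundle on the complement is then determined by the meridian holonomy $h$, and the automorphism group of the field is $H$. This proves the claim.

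Suppose that the apex is not on a loop, and let $A\subset C^\circ$. Each row of $E_T(A\cup\dot C)$ is supported on the fields on $\dot C$. Extend a gauge transformation of $\dot C$ by the identity on $C^\circ$. This shows that it changes the entries of a row by factors that do not depend on the row. All fields on $\dot C$ are isomorphic, so the rank is at most one. By the claim, the groupoid of extensions of a field on $\dot C$ is contractible. So the amplitude of $C$ is nonzero, and the rank is one.

If the apex is on a loop, the same argument shows that each row is determined by its value at the trivial field. This value is a $G$-invariant tensor in $\rho\otimes\rho^*$. By Schur's lemma the rank is at most one. The amplitude of $C$ gives a nonzero multiple of the identity, so the rank is one.
\end{proof}

\subsection{Universality of the braiding}
Let $D_1,\dots,D_k$ be disjoint labeled surfaces and loops as above. Choose a perturbation of the theory without defects. For each $i$, also choose a perturbation of the cells touching $D_i$, to be used in its place when $D_i$ is present. For $J\subset\{1,\dots,k\}$, let $Z_J(V)$ be the perturbed partition function with the defects $D_i$, $i\in J$. The following is the precise form of Theorem \ref{thm main2}.

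\begin{thm}\label{thm braid}
Suppose that $Z_\emptyset(0)$ and all $Z_{\{i\}}(0)$ are nonzero. There is $\ep>0$ such that, for all perturbations of size at most $\ep$ and all large $L$,
$$\frac{Z_{\{1,\dots,k\}}(V)\,Z_\emptyset(V)^{k-1}}{\prod_iZ_{\{i\}}(V)}=\frac{Z_{\{1,\dots,k\}}(0)\,Z_\emptyset(0)^{k-1}}{\prod_iZ_{\{i\}}(0)}+O(L^de^{-\theta L}),\qquad d=4.$$
\end{thm}
\begin{proof}
By Proposition \ref{prop defect}, Theorem \ref{thm stable} applies to each $Z_J$. Let $F_J$ be its sum of local terms. Disjoint faces of $X$ are at distance $L$. So for $n\le\theta L$, the neighborhood $N_{4\ka^2n}(Q)$ meets at most one defect. By locality,
$$F_{\{1,\dots,k\}}+(k-1)F_\emptyset=\sum_iF_{\{i\}}.$$
Thus the exponential factors in (\ref{eq main}) cancel in the ratio.
\end{proof}

\begin{example}
Let $X=S^4$. Let $D_1$ be an unknotted sphere labeled by $A(h,H,\psi)$, and let $D_2$ be its meridian labeled by $\rho$. The fields in the presence of $D_1$ form a groupoid equivalent to $BH$, so $Z_{\{1\}}(0)\ne0$. For a suitable orientation of $D_2$, the ratio in Theorem \ref{thm braid} converges to $\operatorname{tr}\rho(h)/\dim\rho$. So the normalized character table of $G$ can be read off from any nearby lattice model. For $G=\Z_2$, the flux string and the sign representation give $-1$, even if the perturbation breaks gauge invariance.
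\end{example}

\begin{rmk}
If $X$ has a boundary, put $G_a=1$ on the boundary faces and $\Omega=\om$. This is the boundary condition that carries the anomalous 2+1D topological order $\vgw$ of \cite{LKW,KTZ}. A $G$-bundle on a 3-disc with a trivialization on its boundary is unique up to unique isomorphism. So the proof of Proposition \ref{prop defect} applies, and this boundary is stable as well.
\end{rmk}

Theorem \ref{thm crit} shows that every instability comes from topological local operators. We expect that they also count the unstable directions.

\begin{conj}
Suppose that $\cA$ is semisimple of dimension $k$. Among the small translation invariant perturbations on $\Z^d$, those for which all $k$ vacua coexist with equal complex free energy form a complex submanifold of codimension $k-1$.
\end{conj}

\end{document}
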